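# Fast return from infinity is necessary and sufficient for stable existence and uniqueness of a quasi-stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dichotomy for all irreducible absorbed Markov chains on a countable space. If the chain returns fast from infinity, then every chain with a nearby rate matrix has a unique quasi-stationary distribution, which attracts all initial laws exponentially fast. If it does not, then arbitrarily small bounded perturbations of its rate matrix have no quasi-stationary distribution, or exactly two, or any prescribed analytic set of absorption rates in a small window. Fast return is therefore equivalent to stable existence, and also to stable uniqueness.

We give two applications. In dimension $d\ge3$, the sets of absorption rates of birth and death processes are exactly the bounded analytic subsets of $]0,\infty[$. In dimension $d\ge2$, no Borel condition on the birth and death rates characterises existence or uniqueness.

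*Keywords:* process with absorption; quasi-stationary distribution; return from infinity; perturbation; birth and death process; analytic set.

## 1. Introduction

Let $X$ be a continuous time Markov chain on $\mathbb N=\{0,1,2,\dots\}$, absorbed at $0$ at time $T_0$. We describe it by the restriction $Q$ of its rate matrix to $\mathbb N^*=\mathbb N\setminus\{0\}$. Let $\mathcal Q$ be the set of those $Q$ for which $\mathbb N^*$ is irreducible and $X$ almost surely reaches $0$ after finitely many jumps. Rates and jump sizes may be unbounded. Perturbations are measured in the norm $\|M\|=\sup_x\sum_y|M(x,y)|$.

A *quasi-stationary distribution* (QSD) is a probability measure $\rho$ on $\mathbb N^*$ such that $\mathbb P_\rho(X_t\in\cdot\mid t<T_0)=\rho$ for all $t$. Then $\mathbb P_\rho(t<T_0)=e^{-\lambda t}$ for some $\lambda>0$, the *rate* of $\rho$. We write $\Lambda(Q)$ for the set of rates of all QSDs.

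For birth and death processes, van Doorn [13] showed that there is no QSD, exactly one, or a continuum, and gave an explicit criterion for uniqueness. Martínez, San Martín and Villemonais [10] proved that fast return from infinity, together with two auxiliary hypotheses, gives a unique QSD and uniform exponential convergence. They also proved that their hypotheses are necessary for uniqueness in the birth and death case.

For general chains, Ferrari, Kesten, Martínez and Picco [6] characterised existence when absorption from remote states is slow. Champagnat and Villemonais characterised uniform exponential convergence [2] and gave criteria for non-uniform convergence [3]. Ben-Ari and Jiang [1] represented QSDs on a Martin boundary and derived conditions for existence and non-existence. The alternative "none, one or infinitely many" is often quoted as the general picture, see for instance [7].

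These works leave two questions. In what sense is fast return *necessary* for the existence or uniqueness of a QSD? And what can happen without it? We answer both for every $Q\in\mathcal Q$.

Let $T_K$ be the entrance time in $K$, and set
$$\lambda_C=-\lim_{t\to\infty}\tfrac1t\log\mathbb P_x(X_t=x),\qquad 
\lambda_\infty=\sup\Big\{\lambda\ge0:\ \sup_x\mathbb E_x\big(e^{\lambda (T_K\wedge T_0)}\big)<\infty\text{ for some finite }K\Big\}.$$
The first quantity is Kingman's decay parameter. It is finite and does not depend on $x$.

**Hypothesis F (fast return from infinity).** $\lambda_\infty>\lambda_C$.

*Remark.* This is Hypothesis H2 of [10], which asks for $\lambda>0$, a finite $K$ and $x_0\in K$ such that $\sup_x\mathbb E_x(e^{\lambda(T_K\wedge T_0)})<\infty$ and $\inf_te^{\lambda t}\mathbb P_{x_0}(X_t\in K)>0$. Indeed, the first condition is open in $\lambda$ by (3) below, while the second holds for $\lambda>\lambda_C$ and fails for $\lambda<\lambda_C$.

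Recall that an *analytic* set is a continuous image of a Borel subset of a Polish space. Our main result is proved in Section 2.

**Theorem 1.** *Let $Q\in\mathcal Q$.*

**(a)** *Assume that F holds. Then every $Q'\in\mathcal Q$ close enough to $Q$ satisfies F and has a unique QSD. Its conditional distribution converges to this QSD exponentially fast in total variation, from every initial distribution.*

**(b)** *Assume that F fails. Let $\varepsilon>0$, and let $A$ be any analytic set whose closure is contained in $]\lambda_\infty,\lambda_\infty+\varepsilon[$. Then there is $Q'\in\mathcal Q$ such that*
$$\|Q'-Q\|\le2\varepsilon\qquad\text{and}\qquad\Lambda(Q')=A .$$
*If $A$ is Borel, $Q'$ can be chosen with exactly one QSD for each rate in $A$. The matrix $Q'$ is obtained by adding jumps to $Q$, and the absorption rate is changed at finitely many states only.*

*Remark.* The class of sets in (b) cannot be enlarged. The QSDs form a closed subset of $\ell^1$ on which the rate is continuous. So $\Lambda(Q')$ is always analytic, and it is Borel when each rate occurs once, by the Lusin–Souslin theorem [9].

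*Remark.* Every chain satisfying the condition $\lim_{x\to\infty}\mathbb P_x(T_0<t)=0$ of [6] has $\lambda_\infty=0$. Thus the absorbed subcritical M/M/1 queue, for instance, is a limit of chains with no QSD, and also of chains with exactly two.

**Corollary 1.** *For $Q\in\mathcal Q$, the following are equivalent.*

1. *Hypothesis F holds.*
2. *Every $Q'\in\mathcal Q$ close enough to $Q$ has at least one QSD.*
3. *Every $Q'\in\mathcal Q$ close enough to $Q$ has at most one QSD.*
4. *There is a probability measure $\rho$ on $\mathbb N^*$ such that, for every initial law $\mu$, there are $C,\gamma>0$ with $\|\mathbb P_\mu(X_t\in\cdot\mid t<T_0)-\rho\|_{TV}\le Ce^{-\gamma t}$ for all $t$.*

*If only finitely many states lead directly to $0$, it suffices in 2 and 3 to consider $Q'$ with the same property, and $C,\gamma$ can be taken independent of $\mu$.*

This extends to all irreducible chains the equivalence between uniqueness and exponential convergence proved in [10] for birth and death processes. Part (a) of Theorem 1 and the equivalence of 1 and 4 are known in substance [1, 3, 10], and we include short proofs. The new result is part (b), which gives the necessity of F in 2 and 3.

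We present two applications of the constructions used in the proof. In Section 3, we show that the word "stable" cannot be dropped, even for reversible birth and death processes in dimension three. In Section 4, we show that van Doorn's explicit criterion has no analogue in any dimension $d\ge2$.

Several ideas come from other fields. Lemma 2 is an $\ell^1$ form of the small perturbation principle of Martin boundary theory [11]. Thomsen [12] builds strongly connected graphs with prescribed positive eigenvectors from graphs that are not strongly connected. Kaufman [8] realised bounded analytic sets as point spectra of Banach space operators. Cyr and Sarig [4] proved that the spectral gap property is open and dense among potentials on a countable Markov shift.

## 2. Proof of Theorem 1

The proof has five steps. Step 1 gathers three lemmas, and Step 2 proves (a). In Step 3 we build a reducible model chain with a prescribed set of rates. In Step 4 we show that a chain violating F contains infinitely many almost decoupled regions. In Step 5 we use these regions as the states of the model chain.

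A *rate matrix* on a countable set has non-negative off-diagonal entries, finite rates $q(x)=-Q(x,x)$ and non-positive row sums. The missing mass $Q(x,0)$ is the rate of absorption. Let $(P_t)$ be the minimal semigroup, acting on $\ell^1$, and let $|\nu|$ be the mass of a measure $\nu$. Set
$$G_\lambda=\int_0^\infty e^{\lambda t}P_t\,dt,\qquad \mathcal C_\lambda(Q)=\{\nu\ge0:\ |\nu|<\infty,\ \nu P_t=e^{-\lambda t}\nu\ \ \forall t\}.$$
The QSDs of rate $\lambda$ are the elements of mass one of the cone $\mathcal C_\lambda(Q)$. Two cones are *isomorphic* if there is a linear bijection between them. For $\lambda>0$ and a finite measure $\nu$,
$$\nu\in\mathcal C_\lambda(Q)\iff\nu=\lambda\,\nu G_0,\tag{1}$$
since the right-hand side gives $\nu P_t=\lambda\int_t^\infty\nu P_s\,ds$.

For $Q\in\mathcal Q$, supermultiplicativity gives $P_t(x,x)\le e^{-\lambda_Ct}$, and every QSD has rate at most $\lambda_C\le\inf_x q(x)$. A superscript $K$ refers to the chain killed on entering $K$. Thus $\mathbb E_x(e^{\lambda(T_K\wedge T_0)})=1+\lambda G^K_\lambda\mathbf 1(x)$. We also use that $\|G_\lambda\|<\infty$ implies $\|P_t\|=O(e^{-\lambda t})$, because $P_t\mathbf 1$ is non-increasing in $t$.

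### Step 1: three lemmas

**Lemma 1.** *Let $Q^-$ and $Q=Q^-+B$ be rate matrices, with $B\ge0$ and $\|B\|<\infty$. Then $G_\lambda=\sum_{k\ge0}G^-_\lambda(BG^-_\lambda)^k$. A finite measure $\nu$ belongs to $\mathcal C_\lambda(Q)$ if and only if*
$$\nu=\sigma+\nu BG^-_\lambda\quad\text{for some }\sigma\in\mathcal C_\lambda(Q^-).\tag{2}$$

*Proof.* Splitting the trajectories at the jumps governed by $B$ shows that $P_t$ is given by the Dyson–Phillips series. This yields the formula for $G_\lambda$, and shows that the generator of $P$ on $\ell^1$ is that of $P^-$ plus $B$. Hence $\nu\in\mathcal C_\lambda(Q)$ if and only if
$$\nu=e^{\lambda t}\nu P^-_t+\int_0^te^{\lambda s}\nu BP^-_s\,ds\quad\text{for all }t.$$
If this holds, the first term decreases to a measure $\sigma$, which lies in $\mathcal C_\lambda(Q^-)$ by dominated convergence. Conversely, applying $e^{\lambda t}P_t^-$ to (2) gives the displayed identity. ∎

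**Lemma 2.** *Let $Q,Q'$ be rate matrices with $\|Q-Q'\|<\infty$. Let $g$ be a finite function with $G_\lambda\mathbf 1\le g$ and*
$$\sum_y|Q(x,y)-Q'(x,y)|\,g(y)\le\tfrac12\quad\text{for all }x.$$
*Then $G'_\lambda\mathbf 1\le2g$, and $\mathcal C_\lambda(Q)$ and $\mathcal C_\lambda(Q')$ are isomorphic.*

*Proof.* Let $Q^-$ be the entrywise minimum of $Q$ and $Q'$, and put $B=Q-Q^-$, $B'=Q'-Q^-$. Since $G^-_\lambda\le G_\lambda$, both $BG^-_\lambda$ and $B'G^-_\lambda$ have norm at most $1/2$. The bound on $G'_\lambda\mathbf 1$ follows from Lemma 1. By the same lemma, $\nu\mapsto\nu(I-BG^-_\lambda)$ is a bijection from $\mathcal C_\lambda(Q)$ onto $\mathcal C_\lambda(Q^-)$, with inverse $\sigma\mapsto\sigma\sum_k(BG^-_\lambda)^k$. The same holds for $Q'$. ∎

Lemma 2 also applies to non-negative matrices $M,M'$ of finite norm, with $G_\lambda$ replaced by $\sum_kM^k$ and the cone by $\{c\in\ell^1_+:c=cM\}$. To see this, take $Q=M-bI$, $Q'=M'-bI$ and $\lambda=b-1$, with $b$ large.

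**Lemma 3.** *Let $Q\in\mathcal Q$ violate F, and let $\alpha<\lambda_\infty$. Then $\|G_\alpha\|<\infty$, and $\|G^K_\alpha\|\ge1/(\lambda_\infty-\alpha)$ for every finite $K$.*

*Proof.* The first claim is trivial for $\alpha<0$. For $\alpha\ge0$, choose a finite $K$ with $C=\|G^K_\alpha\|<\infty$. The entries of $G_\alpha$ are finite because $\alpha<\lambda_C$. Decomposing at the first entrance in $K$, and at the last exit from $K$, gives respectively
$$G_\alpha(x,y)\le(1+\alpha C)\max_{z\in K}G_\alpha(z,y)\ \ (y\in K),\qquad G_\alpha\mathbf 1(x)\le C+\sum_{y\in K}G_\alpha(x,y)\big(1+q(y)C\big).$$
This proves the first claim. The second follows from
$$G^K_{\alpha'}=\sum_{k\ge0}(\alpha'-\alpha)^k(G^K_\alpha)^{k+1},\qquad\alpha'>\alpha,\tag{3}$$
since otherwise $\|G^K_{\alpha'}\|$ would be finite for some $\alpha'>\lambda_\infty$. ∎

### Step 2: proof of (a)

Fix $\lambda\in\,]\lambda_C,\lambda_\infty[$, a finite $K$ with $\|G^K_\lambda\|<\infty$, and $t$ with $P_t(1,1)>e^{-\lambda t}$. Let $\|Q'-Q\|$ be small. Lemma 2, applied on the complement of $K$, gives $\|G'^K_\lambda\|<\infty$. Duhamel's bound $\|P'_t-P_t\|\le t\|Q'-Q\|$ gives $P'_t(1,1)>e^{-\lambda t}$. So $\lambda_C'<\lambda\le\lambda'_\infty$, and $Q'$ satisfies F. It remains to prove convergence for a chain satisfying F, which we denote by $Q$.

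By the strong Markov property, each $\delta_x(P_t-P^K_t)$ lies in the closed convex hull of the compact set $\{\delta_yP_s:y\in K,\ s\le t\}\cup\{0\}$. So $P_t-P_t^K$ is a compact operator on $\ell^1$. Moreover $\|P^K_t\|=O(e^{-\lambda t})$, whereas the growth bound $-\lambda_*$ of $(P_t)$ is at least $-\lambda_C>-\lambda$. Hence $(e^{\lambda_*t}P_t)$ is quasi-compact.

A positive, irreducible, quasi-compact $C_0$-semigroup on $\ell^1$ with growth bound $0$ converges exponentially fast, in operator norm, to a strictly positive projection of rank one [5, Theorem VI.3.5]. Thus there are a probability measure $\rho$, a bounded function $\eta>0$ and constants $C,\gamma>0$ such that $\|e^{\lambda_*t}\mu P_t-\mu(\eta)\rho\|_{TV}\le Ce^{-\gamma t}$ for every initial law $\mu$. Consequently,
$$\|\mathbb P_\mu(X_t\in\cdot\mid t<T_0)-\rho\|_{TV}\le\frac{2C}{\mu(\eta)}\,e^{-\gamma t}.\tag{4}$$
In particular, $\rho$ is the unique QSD.

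### Step 3: a model chain

A *toothed tree* is a countable rooted tree in which some vertices carry a private finite path of additional states, called a tooth. Each state $x$ has a total jump rate $q(x)>1$. From a vertex $v$, the chain enters the tooth of $v$ with probability $\beta(v)<1$, where $\beta(v)=0$ if there is no tooth. Otherwise it moves to the parent $v^-$, the parent of the root being $0$. It runs through a tooth state by state, and jumps to $0$ from the last one. There are no cycles and each state leads to finitely many others, so $G_1\mathbf 1<\infty$.

For $\lambda\in[0,1]$, put $h(x)=q(x)/(q(x)-\lambda)$ and
$$W_\lambda(v)=\prod_{u\text{ from the root to }v}(1-\beta(u))\,h(u),\qquad H_\lambda(v)=\prod_{z\text{ in the tooth of }v}h(z).$$
A *ray* is an infinite path $\xi=(\xi_0,\xi_1,\dots)$ of the tree going away from the root $\xi_0$. It is *slow* if $\sum_n1/q(\xi_n)=\infty$. We set
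$$Z_\lambda(\xi)=\sum_{v\in\xi}\frac{\beta(v)\,h(v)\,H_\lambda(v)}{W_\lambda(v)}.$$

**Lemma 4.** *For $\lambda\in\,]0,1]$, the cone $\mathcal C_\lambda$ of a toothed tree is isomorphic to the cone of finite measures $m$ on the slow rays such that $\int Z_\lambda\,dm<\infty$.*

*Proof.* Let $J$ be the jump matrix and $\varphi=q\nu$. The equation $\nu=\lambda\nu G_0$ reads $\varphi=\lambda\nu\sum_kJ^k$. It is equivalent to the two conditions
$$\varphi=\lambda\nu+\varphi J,\qquad\varphi J^k\to0\ \text{ pointwise}.$$

The first condition says that $\varphi=h\cdot(\varphi J)$. It determines $\varphi$ on the teeth from its values on the tree. On the tree, it says that $m[v]:=W_\lambda(v)\varphi(v)/h(v)$ is the sum of the $m[u]$ over the children $u$ of $v$. Such families correspond bijectively to finite measures $m$ on rays, $m[v]$ being the mass of the rays through $v$.

If $v$ has depth $n$, then
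$$(\varphi J^k)(v)=\frac1{W_\lambda(v)}\int_{\{\xi\ni v\}}\ \prod_{i=1}^{k-1}\Big(1-\frac{\lambda}{q(\xi_{n+i})}\Big)\,m(d\xi).$$
So the second condition holds on the tree, and then on the teeth, if and only if $m$-almost every ray is slow. In that case, since absorption is certain,
$$\lambda|\nu|=\sum_x\nu(x)Q(x,0)=m[\xi_0]+\sum_v\beta(v)\varphi(v)H_\lambda(v)=\int(1+Z_\lambda)\,dm.$$
We conclude by (1). ∎

**Lemma 5.** *Let $\kappa>1$ and $\ell_r(\lambda)=\log\frac r{r-\lambda}$. The finite sums $\sum_i(\ell_{r'_i}-\ell_{r_i})$, with $r_i,r_i'\in\,]1,\kappa[$, are dense in $\{F\in C[0,1]:F(0)=0\}$.*

*Proof.* These sums form an additive group. For any real $c$, the function $n(\ell_{r+c/n}-\ell_r)$ converges uniformly to $-c\lambda/(r(r-\lambda))$. So the closure of the group contains the closed linear span of the functions $\lambda/(r-\lambda)$. Differentiating in $r$, we see that this span contains $\lambda/(r-\lambda)^k$ for all $k\ge1$.

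Fix $r$ and put $z=1/(r-\lambda)$. These functions become $(rz-1)z^{k-1}$, and they span the polynomials in $z$ that vanish at $\lambda=0$. The Weierstrass theorem concludes. ∎

**Proposition 1.** *Let $\kappa>1$ and let $A\subset\,]0,1]$ be analytic. There is a toothed tree, with total rates in $]1,\kappa]$ whose infimum is $1$, such that for $\lambda\in\,]0,1]$,*
$$\mathcal C_\lambda\ne\{0\}\iff\lambda\in A.$$
*If $A$ is Borel, the non-zero cones can be taken to be half-lines.*

*Proof.* There are a closed set $\Omega$ of infinite sequences of positive integers and a continuous surjection $\Phi:\Omega\to A$. If $A$ is Borel, $\Phi$ can be taken bijective [9, 13.7 and 14.1]. For a non-empty finite sequence $s$ of length $|s|$, let $K_s$ be the closure of $\{\Phi(\omega):\omega\in\Omega\text{ extends }s\}$, and put
$$\psi_s(\lambda)=2^{-|s|-1}+\operatorname{dist}(\lambda,K_s\cup\{0\}).$$
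Along an infinite sequence $\omega$, the sets $K_{\omega|n}$ decrease. Their intersection is $\{\Phi(\omega)\}$ if $\omega\in\Omega$, and is empty otherwise. Hence, for $\lambda>0$,
$$\sum_n\psi_{\omega|n}(\lambda)<\infty\iff\omega\in\Omega\text{ and }\Phi(\omega)=\lambda.\tag{5}$$

The root $v_\emptyset$ of our tree has rate $\kappa$ and no tooth. Let $s^-$ be $s$ without its last term. By induction on $|s|$, we attach above $v_{s^-}$ a path of $n_s+1$ vertices, the *stem* of $s$. Its first $n_s$ vertices have rates $r_{s,i}$ and no tooth. Its last vertex $v_s$ has rate $1+(\kappa-1)/|s|$ and a tooth of $n_s$ states with rates $r'_{s,i}$, entered with probability $\beta(v_s)=2^{-|s|-1}=\psi_s(0)$. By Lemma 5, we can choose $n_s\ge1$ and these rates so that, on $[0,1]$,
$$\Big|\sum_i\big(\ell_{r'_{s,i}}-\ell_{r_{s,i}}\big)(\lambda)-\log\frac{\psi_s(\lambda)\,W_\lambda(v_{s^-})}{\psi_s(0)\,W_0(v_{s^-})}\Big|\le1.$$
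The contribution of $v_s$ to $Z_\lambda$ equals
$$\frac{\beta(v_s)}{1-\beta(v_s)}\cdot\frac{\exp\sum_i(\ell_{r'_{s,i}}-\ell_{r_{s,i}})(\lambda)}{W_\lambda(v_{s^-})}.$$
Since $W_0(v_s)\in[1/2,1]$, it lies between $\psi_s(\lambda)/e$ and $2e\,\psi_s(\lambda)$. The rays correspond to the infinite sequences $\omega$, and all of them are slow. By (5), $Z_\lambda$ is finite exactly on $\Phi^{-1}(\lambda)$. Lemma 4 concludes. ∎

### Step 4: almost decoupled regions

From now on, F fails and $a=\lambda_\infty$. Choose $a<\lambda_1<\lambda_2<\lambda_3<a+\varepsilon$ with $A\subset[\lambda_1,\lambda_2]$. Let $R_\lambda=G_{\lambda-\varepsilon}$, which is the Green kernel of $Q-\varepsilon I$. By Lemma 3, $\|R_\lambda\|<\infty$ for $\lambda<a+\varepsilon$. Therefore $t\mapsto\|P_t\|$ is finite in the norm
$$\|u\|_*=\varepsilon\int_0^\infty e^{(\lambda_3-\varepsilon)t}|u(t)|\,dt,$$
and it dominates all the functions of $t$ considered below.

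Write $I_n=\{n+1,n+2,\dots\}$, and fix $w_1$ with $1<w_1<\varepsilon/(a+\varepsilon-\lambda_1)$. By Lemma 3 with $K=\{1,\dots,j\}$, there are states $y_j$ such that
$$\varepsilon R_{\lambda_1}(y_j,I_j)\ge w_1.\tag{6}$$
The functions $t\mapsto P_t\mathbf 1(y_j)$ and $t\mapsto e^{q(z)t}P_t(y_j,z)$ are monotone. By Helly's theorem, we may pass to a subsequence along which $P_t\mathbf 1(y_j)$ converges and $P_t(y_j,z)\to p_t(z)$, for all $t$ and $z$. The mass that escapes to infinity is
$$f(t)=\lim_jP_t\mathbf 1(y_j)-\sum_zp_t(z)\ge0.$$
By dominated convergence, the following limits hold in $\|\cdot\|_*$, for any finite set $S$:
$$P_\cdot(y_j,S)\xrightarrow[j\to\infty]{}p_\cdot(S),\qquad P_\cdot(y_j,I_n)\xrightarrow[j\to\infty]{}f+p_\cdot(I_n),\qquad p_\cdot(I_n)\xrightarrow[n\to\infty]{}0.\tag{7}$$
Define
$$w(\lambda)=\varepsilon\int_0^\infty e^{(\lambda-\varepsilon)t}f(t)\,dt,\qquad0\le\lambda\le\lambda_3.$$
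By (6) and (7), $w(\lambda_1)\ge w_1>1$. Hence $w$ is positive, continuous and strictly increasing.

**Lemma 6.** *Let $\delta_1\ge\delta_2\ge\dots>0$. There are integers $1\le b_0<b_1<\cdots$ and states $x_0=1,x_1,x_2,\dots$ with the following property. With $S_m=\{b_{m-1}+1,\dots,b_m\}$ and $N_\lambda(k,m)=\varepsilon R_\lambda(x_k,S_m)$,*
$$|N_\lambda(k,m)-w(\lambda)\mathbf 1_{k=m}|\le\delta_m\qquad(k\ge0,\ m\ge1,\ 0\le\lambda\le\lambda_3).$$

*Proof.* We choose $b_0,x_1,b_1,x_2,\dots$ in this order. The integer $b_m$ is taken so large that
$$\|p_\cdot(I_{b_m})\|_*<\delta_{m+1}/3,\qquad\|P_\cdot(x_k,I_{b_m})\|_*<\delta_{m+1}/3\quad(k\le m).$$
For $m\ge1$, we take $x_m=y_j$ with $j$ so large that
$$\|P_\cdot(x_m,S_i)\|_*\le\delta_i\quad(1\le i<m),\qquad\|P_\cdot(x_m,I_{b_{m-1}})-f\|_*\le2\delta_m/3.$$
This is possible by (7), since $S_i\subset I_{b_{i-1}}$.

Then $\|P_\cdot(x_k,S_m)-f\mathbf 1_{k=m}\|_*\le\delta_m$ in all cases. For $k<m$ this follows from the choice of $b_{m-1}$, for $k>m$ from that of $x_k$, and for $k=m$ from those of $x_m$ and $b_m$. ∎

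### Step 5: proof of (b)

Put
$$\kappa=\big(1-1/w(\lambda_2)\big)^{-1}>1,\qquad\theta(\lambda)=\kappa\big(1-1/w(\lambda)\big).$$
The function $\theta$ is continuous and strictly increasing, with $\theta(\lambda_1)>0$ and $\theta(\lambda_2)=1$. Let $\widehat Q$ be the rate matrix given by Proposition 1 for $\kappa$ and the set $\theta(A)$, with its states labelled by $\mathbb N^*$. The matrix $\Pi=I+\widehat Q/\kappa$ is substochastic, and
$$g:=\sum_{k\ge0}w(\lambda_2)^k\,\Pi^k\mathbf 1=\frac\kappa{w(\lambda_2)}\widehat G_1\mathbf 1<\infty,\qquad\limsup_{n\to\infty}\Pi(n,n)=\frac1{w(\lambda_2)}.\tag{8}$$
We write $\Pi(m,0)=1-\Pi\mathbf 1(m)$. Apply Lemma 6 with a sequence such that $\sum_m\delta_m\,g(m)\le1/2$, and define
$$Q'=Q-\varepsilon I+B,\qquad B(z,y)=\begin{cases}\varepsilon\sum_{k\ge0}\Pi(m,k)\mathbf 1_{y=x_k}&\text{if }z\in S_m,\\0&\text{if }z\le b_0.\end{cases}$$
In words, a clock rings at rate $\varepsilon$. When it rings, a process located in $S_m$ is sent to $x_k$ with probability $\Pi(m,k)$, and a process located in $\{1,\dots,b_0\}$ is absorbed. Clearly $Q'$ is irreducible and non-explosive, and $\|Q'-Q\|\le2\varepsilon$.

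For $n,m\ge1$, let $M_\lambda(n,m)=\sum_{k\ge0}\Pi(n,k)N_\lambda(k,m)$. By Lemma 6,
$$|M_\lambda(n,m)-w(\lambda)\Pi(n,m)|\le\delta_m.\tag{9}$$
So, for $\lambda\le\lambda_2$, the matrix form of Lemma 2 applies to $w(\lambda)\Pi$ and $M_\lambda$. In particular $\sum_jM_{\lambda_2}^j\mathbf 1\le2g$.

*Absorption is certain.* By Lemma 1, $G'_{\lambda_2}=\sum_j(R_{\lambda_2}B)^jR_{\lambda_2}$. Hence
$$G'_{\lambda_2}\mathbf 1(x_0)\le\|R_{\lambda_2}\|\Big(1+\sum_mN_{\lambda_2}(0,m)\sum_{j\ge0}M^j_{\lambda_2}\mathbf 1(m)\Big)\le2\|R_{\lambda_2}\|.$$
By irreducibility, $Q'\in\mathcal Q$.

*Rates $\lambda\in\,]0,\lambda_2]$.* Since $\|R_\lambda\|<\infty$, the cone $\mathcal C_\lambda(Q-\varepsilon I)$ is reduced to $0$. By Lemma 1, $\nu\in\mathcal C_\lambda(Q')$ if and only if $\nu=\nu BR_\lambda$. With $c(m)=\nu(S_m)$, this equation reads
$$\nu=\varepsilon\sum_{k\ge0}\Big(\sum_{n\ge1} c(n)\Pi(n,k)\Big)R_\lambda(x_k,\cdot).$$
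It implies $c=cM_\lambda$. Conversely, any summable solution $c\ge0$ of $c=cM_\lambda$ defines through this formula a finite measure with $\nu(S_m)=c(m)$. Thus $\mathcal C_\lambda(Q')$ is isomorphic to $\{c\in\ell^1_+:c=cM_\lambda\}$ and, by Lemma 2, to
$$\{c\in\ell^1_+:c=w(\lambda)\,c\Pi\}=\mathcal C_{\theta(\lambda)}(\widehat Q).$$
If $\theta(\lambda)\le0$, this cone is trivial, because $w(\lambda)\le1$ and $\Pi^k\mathbf 1\to0$ pointwise. If $\theta(\lambda)\in\,]0,1]$, Proposition 1 shows that it is non-trivial exactly when $\lambda\in A$. It is then a half-line if $A$ is Borel.

*Rates $\lambda>\lambda_2$.* Suppose that $\nu$ is a QSD for $Q'$ with such a rate, and put $\lambda'=\lambda\wedge\lambda_3$. Lemma 1 gives $\nu\ge\nu BR_{\lambda'}$, so that $c(n)\ge c(n)M_{\lambda'}(n,n)$. Moreover $c(n)>0$ by irreducibility. But (8) and (9) give
$$\limsup_nM_{\lambda'}(n,n)=w(\lambda')/w(\lambda_2)>1,$$
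a contradiction.

Therefore $\Lambda(Q')=A$, and Theorem 1 is proved. ∎

*Proof of Corollary 1.* Part (a) shows that 1 implies 2, 3 and 4. Part (b), with $A$ empty or made of two points, shows that each of 2 and 3 implies 1.

Assume 4. Then $\rho$ is a QSD, with rate $\lambda$ say. For a given $\mu$, the numbers $u_n=e^{\lambda n}|\mu P_n|$ satisfy $u_{n+1}/u_n=1+O(e^{-\gamma n})$. So $e^{\lambda n}\mu P_n$ converges exponentially fast to a positive multiple of $\rho$. By the Banach–Steinhaus theorem, this multiple is $\mu(\eta)$ for a bounded $\eta>0$. By the same theorem, $\sup_nn\,\|e^{\lambda n}P_n-\eta\otimes\rho\|<\infty$.

It follows that $\lambda_C=\lambda$. It also follows that, for $n$ and a finite set $K$ large enough,
$$\sup_x\mathbb P_x(n<T_K\wedge T_0)\le\sup_xP_n(x,\mathbb N^*\setminus K)\le\tfrac12e^{-\lambda n}.$$
By the Markov property, $\lambda_\infty>\lambda$, which is 1.

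Finally, let a finite set $K$ contain all the states leading directly to $0$. The perturbations in (b) also have finitely many such states. Under F, optional stopping of the martingale $e^{\lambda_*t}\eta(X_t)$ at $T_K$, with $\eta(0)=0$, gives $\inf\eta\ge\min_K\eta>0$. So (4) is uniform in $\mu$. ∎

## 3. The multidimensional birth and death case

The perturbations of Theorem 1(b) use long jumps. We now show that the same behaviour occurs with nearest neighbour jumps only. Let $\mathcal B_d$ be the class of chains on $\mathbb N^d$, absorbed at the origin, with the following properties. From every $x\ne0$, the chain jumps to each neighbour $x\pm e_i\in\mathbb N^d$ at a positive rate, and nowhere else. It almost surely reaches the origin after finitely many jumps. For $d=1$, the set $\Lambda$ is $\emptyset$, $\{\lambda_C\}$ or $]0,\lambda_C]$, by [13].

**Theorem 2.** *Let $d\ge3$ and let $A\subset\,]0,1]$ be analytic. There is a reversible $Q\in\mathcal B_d$ with $\lambda_C=1$, $\mathbb E_x(e^{T_0})<\infty$ for all $x$, and $\Lambda(Q)=A$. If $A$ is Borel, it can be chosen with exactly one QSD for each rate in $A$.*

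*Remark.* For $A=\{1/2\}$, the process has a unique QSD. This QSD attracts no finitely supported initial law, since attraction would force $\mathbb P_\mu(t<T_0)=e^{-t/2+o(t)}$. So uniqueness alone implies neither F nor convergence. We do not know whether Theorem 2 holds for $d=2$.

*Proof.* We start from the toothed tree of Proposition 1, with $\kappa=2$. All the states added below are called *fast*. They have no tooth, and we give them rates satisfying
$$\sum_{x\text{ fast}}1/q(x)\le1/4.\tag{10}$$

*Drawing the tree.* Above each $v_s$, including the root, insert an infinite path of fast vertices, a *rail*. Attach the stem of the sequence $si$ to the $i$-th vertex of this rail. Counting teeth as branches, every vertex now has at most two outgoing branches.

A subdivision of such a tree can be drawn in $\mathbb N^2$, one generation at a time, starting from a new root at $(0,1)$. Suppose that the edges leading to the $k$ vertices of a generation have been drawn up to the points $(c,h_1),\dots,(c,h_k)$, with $h_1<\dots<h_k$, and that everything else lies to the left of column $c$. Fix any $L\ge h_k$. Prolong the $i$-th edge to the right until column $c+k+1-i$, then upwards until height $L+2i$, then to the right until column $c+k+1$, and put its end vertex there. These paths are disjoint. From a vertex placed at $(c',h)$, the first outgoing edge starts with $(c'+1,h)$, and the second with $(c',h+1),(c'+1,h+1)$.

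The subdividing states are fast. By (10), the product of the factors $h(x)$ over any set of fast states lies in $[1,4/3]$. So the terms of $Z_\lambda$ change by bounded factors. The only new rays end in a rail, and they are not slow. By Lemma 4, the conclusion of Proposition 1 still holds for the new toothed tree.

*Filling the lattice.* Identify $\mathbb N^2$ with $\mathbb N^2\times\{1\}\times\{0\}^{d-3}$, and let $S$ be the set of sites of the drawing. Let $D=\{x\neq0:x_3=0\}$, and let $U$ be the set of remaining non-zero sites. All sites of $U\cup D$ are fast. Define a rate matrix $Q^0$ as follows.

- On $S$, the chain moves as in the toothed tree, except that jumps to $0$ are replaced by the step $-e_3$.
- On $U$, it makes the step $-e_3$.
- On $D$, it decreases its first non-zero coordinate by one.

There are no cycles, and each site leads to finitely many others. So $g=G^0_1\mathbf 1$ is finite, and (10) gives $G^0_0(x,U\cup D)\le1/4$ for all $x$.

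Let $\lambda\in\,]0,1]$ and consider equation (1) for $Q^0$. No jump enters $U$ from outside, so $\nu(U)\le\nu(U)/4$, and $\nu$ vanishes on $U$. On $S$, the equation is then that of the toothed tree. On $D$, it has a unique finite solution for each finite $\nu|_S$, given by a geometric series of non-negative terms. Hence $\mathcal C_\lambda(Q^0)$ is isomorphic to the cone of the toothed tree.

*Adding the missing jumps.* Put $g(0)=0$ and
$$\delta(x,y)=\frac1{4d\,(1+g(x)+g(y))}.$$
Enumerate $\mathbb N^d$ so that every jump of $Q^0$ goes from a later site to an earlier one. Let $x,y$ be neighbours, with $x$ later than $y$. We keep the rate of $x\to y$ if it is positive, and otherwise set it equal to $\delta(x,y)$. If $y\ne0$, we set $Q(y,x)=\pi(x)Q(x,y)/\pi(y)$. Here the weights $\pi(x)>0$ are chosen successively, so small that $Q(y,x)\le\delta(y,x)$.

The resulting matrix $Q$ is reversible with respect to $\pi$, and Lemma 2 applies to $Q^0$ and $Q$ for every $\lambda\le1$. In particular $G_1\mathbf 1\le2g$, so the lifetime is almost surely finite. Added jumps occur at a bounded rate, and finitely many jumps of $Q^0$ separate two of them. Hence $Q\in\mathcal B_d$, $\mathbb E_x(e^{T_0})<\infty$ and $\lambda_C\ge1$.

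The total rate added at $v_s$ is at most $1/(2g(v_s))\le(q(v_s)-1)/2$, where $q(v_s)=1+1/|s|$ is the original rate. So the infimum of the total rates is still $1$. Thus $\lambda_C=1$, and no QSD has rate larger than $1$. For $\lambda\le1$, Lemma 2 identifies $\mathcal C_\lambda(Q)$ with $\mathcal C_\lambda(Q^0)$. ∎

## 4. Criteria on the transition rate matrix

We regard $\mathcal B_d$ as a subset of a countable product of copies of $]0,\infty[$, with one coordinate for each jump rate. A condition built from the rates by countably many algebraic operations, suprema, limits and inequalities defines a Borel set. This covers van Doorn's series, Hypothesis F and the usual conditions on moments of hitting times. A condition of Foster–Lyapunov type, which asks for the existence of a function satisfying such inequalities, defines an analytic set.

**Theorem 3.** *Let $d\ge2$. Neither the set of $Q\in\mathcal B_d$ with no QSD, nor the set of $Q\in\mathcal B_d$ with exactly one QSD, is the intersection of $\mathcal B_d$ with an analytic set.*

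So no Borel condition on the rates characterises existence or uniqueness, and no condition of Foster–Lyapunov type characterises uniqueness. By Corollary 1, both stable existence and stable uniqueness are characterised by F.

*Proof.* Let $\mathcal T$ be the compact space of sets $T$ of finite sequences of positive integers that are closed under taking prefixes. The set of those $T$ with no infinite branch is not analytic [9, 27.1]. Let $A_0$ be $\emptyset$ or $\{1/2\}$. It is enough to construct a continuous map $T\mapsto Q_T\in\mathcal B_d$ such that:

- if $T$ has no infinite branch, then $\Lambda(Q_T)=A_0$, with one QSD per rate;
- otherwise, $\Lambda(Q_T)=\,]0,1]$.

In the construction of Proposition 1, take $\kappa=2$, keep only the stems of the sequences $(1,\dots,1)$, and put $K_s=A_0$. This gives a *comb*: a single slow ray, on which $Z_\lambda<\infty$ exactly when $\lambda\in A_0$.

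Give the root a second child $u_\emptyset$. For every finite sequence $s$, attach a rail above $u_s$, and attach a vertex $u_{si}$ to the $i$-th vertex of this rail. None of these vertices has a tooth. Reserve for each $u_s$ a fast rate, counted in (10). In the chain indexed by $T$, the vertex $u_s$ has rate $2$ if $s\in T$, and its fast rate otherwise.

Apart from the comb, the slow rays correspond exactly to the infinite branches of $T$, and $Z_\lambda=0$ on them. By Lemma 4, the cones $\mathcal C_\lambda$, for $\lambda\in\,]0,1]$, have the two required properties.

For $d\ge3$, we transfer this chain to the lattice as in the proof of Theorem 2. For $d=2$, we draw the tree without its teeth in $\mathbb N\times\mathbb N^*$, keeping the comb as the lowest branch of each generation. The column below each vertex $v_s$ is then empty. Taking the heights $L$ large enough, we draw the tooth of $v_s$ down this column, completed by fast states until height $1$. The rest of the proof of Theorem 2 is unchanged, with $e_2$ and $x_2$ in place of $e_3$ and $x_3$.

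The drawing does not depend on $T$. We define $\delta(x,y)$ from the function $g$ obtained when every $u_s$ has rate $2$, which dominates all the others. We choose $\pi$ according to the larger of the two possible rates at each $u_s$. Then every jump rate of $Q_T$ depends on at most one of the indicators $\mathbf 1_{s\in T}$. So $T\mapsto Q_T$ is continuous. ∎
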